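\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\AK}{\mathcal A_K}
\newcommand{\hT}{\widehat T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Pulsating waves and long-time behavior of the forced mean curvature flow in general periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the level set mean curvature flow with a Lipschitz periodic forcing term, in any dimension and with no sign, smallness, coercivity or symmetry assumption. We prove that, whenever a flat front travels with nonzero speed and keeps a bounded width, there is a Lipschitz pulsating wave, this wave is unique, and it describes the long-time behavior of every periodic perturbation of the front. The hypothesis is necessary, and we show that it is stable under perturbations of the medium and of the direction. It holds in particular under the Lions--Souganidis condition and for every positive forcing in the plane.
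\end{abstract}

\section{Introduction}

This paper concerns hypersurfaces of $\R^n$, $n\ge2$, which move by the law
\[
V=g-H,
\]
where $V$ is the outer normal velocity, $H$ is the mean curvature and $g$ is a Lipschitz, $\Z^n$-periodic function. Such hypersurfaces may collide with themselves and change topology, so we describe them as level sets of the viscosity solution to
\begin{equation}\label{eq}
u_t=F[u]:=|Du|\left(\dv\frac{Du}{|Du|}+g(x)\right),\qquad u(\cdot,0)=u_0 .
\end{equation}
We fix $p\ne0$ and take $u_0-p\cdot x$ periodic. A \emph{pulsating wave} is a solution of the form $\psi(x)+ct$, where $c\neq0$ and $\psi$ solves the cell problem
\begin{equation}\label{cell}
F[\psi]=c\quad\text{in }\R^n,\qquad \psi-p\cdot x\ \text{ periodic}.
\end{equation}
One expects the wave, when it exists, to be unique and to attract all solutions.

Cesaroni and Novaga \cite{CN} proved this for graphs in fibered media, that is, when $g$ does not depend on $x_n$ and $p=-e_n$. They also analyzed generalized waves, supported in a part of the cell. Their proofs rest on a weighted area functional, which decreases along the flow because the medium is invariant in the direction of motion. Dirr, Karali and Yip \cite{DKY} obtained existence, uniqueness and stability for weak forcing terms, for which fronts remain smooth graphs. For general media the literature deals with existence. Lions and Souganidis \cite{LS} found Lipschitz solutions to \eqref{cell} when
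\begin{equation}\label{LS}
\operatorname{ess\,inf}\big(g^2-(n-1)|Dg|\big)>0 .
\end{equation}
Caffarelli and Monneau \cite{CM} found possibly discontinuous solutions, with $\psi-p\cdot x$ bounded, when $n=2$ and $g>0$. They also showed that for $n\ge3$ a front may develop linearly growing fingers, in which case there is no wave; see \cite{CLS,GK} for more on this phenomenon. Without \eqref{LS} the available gradient bounds grow exponentially in time, and this lack of regularity is a main obstacle in \cite{GK,Fe}. For the Neumann problem the gradient can indeed be unbounded \cite{JKMT}. To our knowledge, uniqueness and convergence in general media were not known even under \eqref{LS}.

We settle these questions under a single hypothesis. Letting $u_p$ be the solution with initial datum $p\cdot x$, we assume that there are $c\neq0$ and $C_0>0$ such that
\begin{equation}\label{B}
|u_p(x,t)-p\cdot x-ct|\le C_0\qquad\text{for all }x\in\R^n,\ t\ge0 .
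\end{equation}
In words, the flat front is not pinned and keeps a bounded width. By comparison, \eqref{B} is necessary for the existence of a pulsating wave, even a discontinuous one.

Our first result is that \eqref{B} can replace coercivity as a source of regularity. In Section \ref{secreg} we show that it gives H\"older estimates which are uniform in time, and in Theorem \ref{thex} we prove that
\[
\text{\eqref{B} holds}\quad\Longleftrightarrow\quad\text{\eqref{cell} has a Lipschitz solution }\psi .
\]

The second and main result is about uniqueness and convergence. In Theorem \ref{thconv} and Corollary \ref{coruniq} we prove that $\psi$ is unique up to an additive constant, and that for every continuous $u_0$ with $u_0-p\cdot x$ periodic
\[
u(x,t)-\Psi\big(\psi(x)+ct\big)\to0\qquad\text{uniformly in }\R^n,\text{ as }t\to+\infty .
\]
Here $\Psi$ is a nondecreasing function, which only relabels the level sets of the wave. If $p$ is not parallel to an integer vector, then $\Psi$ is a translation, so that $u-ct$ converges to $\psi$ plus a constant. Finally, in Theorem \ref{thopen} we show that \eqref{B} is an open condition on $(g,p)$ and that the wave depends continuously on these data. All these results apply, in every direction, under \eqref{LS} and for every positive $g$ in the plane.

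There are two main tools. The first is a gradient estimate, based on the remark that a level set is almost at rest wherever $|Du|$ is large, so that this part of it cannot keep up with the front. We quantify this with an exponential weight traveling with the front, an idea taken from the variational setting of \cite{Mu,CN}. The second is a strong maximum principle which holds across singularities (Theorem \ref{thsmp}). Results of this kind are known for minimal hypersurfaces \cite{Il,Wi} and for a Brakke flow touching a smooth flow \cite{CHHW}. In our case both flows may be singular, and no information on the singular set is used. The proof combines the regularization of Evans and Spruck \cite{ES1,ES4}, the logarithmic test function of Moser \cite{Mo}, and a topological argument. The general scheme of deducing convergence from compactness and a strong maximum principle is classical, see for instance \cite{BS}.

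\section{Notation and preliminaries}\label{secnot}

We fix $L$ with $\|g\|_\infty+\|Dg\|_\infty<L$, and we let $Q=(0,1)^n$, $\T^n=\R^n/\Z^n$ and $\langle x\rangle=\sqrt{1+|x|^2}$. We denote by $\PP$ the set of continuous functions $\phi$ such that $\phi-p\cdot x$ is $\Z^n$-periodic. The group $\Lambda=\{p\cdot k:k\in\Z^n\}$ is either dense in $\R$ or of the form $\varrho\Z$ with $\varrho>0$. We let $\RR$ be the set of continuous nondecreasing functions $\Psi:\R\to\R$ such that
\[
\Psi(s+a)=\Psi(s)+a\qquad\text{for all }s\in\R,\ a\in\Lambda .
\]
If $\Lambda$ is dense, $\RR$ consists of the translations. For sets of finite perimeter we refer to \cite{AFP}.

From now on we assume \eqref{B}. Replacing $(u,g,p)$ by $(-u,-g,-p)$ if necessary, we suppose that $c>0$.

We recall the basic theory of viscosity solutions to \eqref{eq}, see \cite{Gi,CM}.

\begin{theorem}\label{thvisc}
Let $g$ be bounded and Lipschitz. For every uniformly continuous $u_0$, problem \eqref{eq} has a unique solution. It is monotone with respect to $u_0$ and $g$, and stable under their convergence. Comparison also holds between semicontinuous sub- and supersolutions in a bounded cylinder which are ordered on its parabolic boundary. If $u$ is a solution and $\beta$ is continuous and nondecreasing, then $\beta(u)$ is a solution.
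\end{theorem}

In particular $\PP$ is preserved by the flow and, for two solutions $u,v$ with values in $\PP$, $\max(u-v)$ is nonincreasing and $\min(u-v)$ is nondecreasing in time.

We use the regularization of \cite{ES1}. For $\eta\in(0,1]$ and a smooth forcing term $G(x)$, with bounded derivatives and $\|G\|_\infty+\|DG\|_\infty\le L$, we consider
\begin{equation}\label{reg}
u_t=W\left(\dv\frac{Du}{W}+G\right),\qquad W:=\sqrt{\eta^2+|Du|^2}.
\end{equation}
We write $F_\eta[u]$ for the right-hand side when $G=g_\eta$ is the mollification of $g$ at scale $\eta$. For smooth data with bounded derivatives, \eqref{reg} has a unique smooth solution, whose derivatives are bounded on bounded time intervals, and which depends smoothly on parameters. The maximum principle gives
\begin{equation}\label{mp}
W(\cdot,t)\le e^{Lt}\sup W(\cdot,0),\qquad \inf u_t(\cdot,0)\le u_t\le\sup u_t(\cdot,0).
\end{equation}
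If $\eta\to0$ while the data and the forcing terms converge uniformly, the solutions converge locally uniformly to the corresponding solution of \eqref{eq}.

The function $u/\eta$ solves the equation for graphs in a fibered medium of $\R^{n+1}$. That is, for each $\lambda\in\R$ the hypersurfaces
\begin{equation}\label{sigma}
\Sigma_t=\{X=(x,z)\in\R^{n+1}:\ u(x,t)-\eta z=\lambda\},
\end{equation}
with normal $\nu=(-Du,\eta)/W$, move with velocity $V=u_t/W=G-H$. We write $\nabla$ and $\Delta$ for the gradient and the Laplacian of $\Sigma_t$, $\partial_t^\perp$ for the time derivative along the normal motion, and $\Box=\partial_t^\perp-\Delta$. We recall that
\begin{equation}\label{transport}
\frac d{dt}\int_{\Sigma_t}\phi=\int_{\Sigma_t}\big(\partial_t^\perp\phi+VH\phi\big).
\end{equation}
If $u^\sigma$ is a smooth family of solutions with forcing terms $G^\sigma=G+\sigma\zeta$, its normal variation $f=\partial_\sigma u^\sigma/W$ solves the Jacobi equation
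\begin{equation}\label{jacobi}
\Box f=\big(|{\rm II}|^2+\partial_\nu G^\sigma\big)f+\zeta ,
\end{equation}
where ${\rm II}$ is the second fundamental form.

The next lemma is the local mean value inequality of Ecker \cite{Ec}, with a forcing term.

\begin{lemma}\label{lemmv}
Let $\ell=\phi_+$, where $\phi$ is smooth along the flow and $\Box\phi\le0$ on $\{\phi>0\}$ for $t\in[t_0-r^2,t_0]$. Then, for $X_0\in\Sigma_{t_0}$,
\[
\ell(X_0,t_0)^2\le C(n,L,r)\int_{t_0-r^2}^{t_0}\int_{\Sigma_t\cap B_r(X_0)}\ell^2 .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the $n$-dimensional backward heat kernel centered at $(X_0,t_0)$, and let $y=H+\partial_\nu\log\rho$. The computation of Huisken \cite{Hu} gives, for $h\ge0$,
\[
\frac d{dt}\int_{\Sigma_t}h\rho=\int_{\Sigma_t}\big(\Box h+y(G-y)h\big)\rho\le\int_{\Sigma_t}\Big(\Box h+\frac{L^2}4h\Big)\rho .
\]
Take $h=\ell^2\chi^2$, where $\chi$ is a space-time cutoff which equals $1$ near $(X_0,t_0)$ and vanishes outside $B_r(X_0)$ and at time $t_0-r^2$. The function $\Box\chi=\chi_t+G\partial_\nu\chi-\dv_{\Sigma_t}D\chi$ is bounded. Hence Young's inequality gives $\Box h\le C\ell^2$ in $B_r(X_0)$, and $\Box h\le0$ near $(X_0,t_0)$. Since $\rho$ is bounded away from $(X_0,t_0)$, it remains to integrate in time.
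\end{proof}

We also need the convergence of the normals, by an argument from \cite{ES4}.

\begin{lemma}\label{lemnormal}
Let $\phi_j$ be smooth, locally equi-Lipschitz functions on an open set, converging locally uniformly to $\phi$. Let $\nu_j$ be smooth vector fields such that $|\nu_j|\le1$, $\dv\nu_j\le L$, and $|D\phi_j|-\nu_j\cdot D\phi_j\to0$ uniformly. Then $\dv\nu_j$ is bounded in $L^1_{\rm loc}$, and $\nu_j\to D\phi/|D\phi|$ locally in measure on $\{D\phi\ne0\}$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be a test function. The first assertion follows from $\int\varphi(L-\dv\nu_j)\le\int(L\varphi+|D\varphi|)$. Integrating by parts we get $\int\varphi\,\nu_j\cdot D(\phi_j-\phi)\to0$, so that
\[
\liminf\int\varphi\,\nu_j\cdot D\phi=\liminf\int\varphi|D\phi_j|\ge\int\varphi|D\phi| .
\]
We conclude because $|\nu_j-e|^2\le2(1-\nu_j\cdot e)$ for every unit vector $e$.
\end{proof}

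\section{Regularity of fronts of bounded width}\label{secreg}

The point of the following estimate is that it depends neither on $\eta$ nor on the time interval.

\begin{proposition}\label{prograd}
Let $u$ be a smooth solution to $u_t=F_\eta[u]$ on $[0,t_1]$, with values in $\PP$. Assume that, for some $K\ge1$,
\[
|p|\le K,\quad K^{-1}\le c\le K,\quad W(\cdot,0)\le K,\quad |u_t|\le K,\quad|u-p\cdot x-ct|\le K .
\]
Then there are $C>0$ and $\theta\in(0,1)$, depending only on $n,L,K$, such that
\begin{equation}\label{holder}
|u(x,t)-u(y,t)|\le C|x-y|^\theta\qquad\text{for }|x-y|\le1,\ t\in[0,t_1].
\end{equation}
If moreover $u_t\ge K^{-1}$, then $W\le C$ on $\R^n\times[0,t_1]$.
\end{proposition}

\begin{proof}
Set
\[
P=|p|+2,\quad\gamma=\frac c{P^2},\quad\kappa=\frac{c^2}{6P^2},\quad\alpha=\frac\kappa{4L},\quad M=K+\frac{(\gamma P+L)K}{\kappa}.
\]
Fix $\lambda\in\R$ and $X_0=(x_0,0)$, and let $\Sigma_t$ be as in \eqref{sigma}. Applying \eqref{jacobi} to the family $u+\sigma$, for which $f=1/W$, we get $\Box\log W\le L$. Hence
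\begin{equation}\label{boxW}
\Box W^\alpha\le\alpha LW^\alpha .
\end{equation}
We introduce the weight
\[
\omega(X,t)=\exp\big(\gamma(\lambda+\eta z-p\cdot x-ct)-\gamma\langle X-X_0\rangle\big).
\]
It satisfies $|D\omega|\le\gamma P\omega$ and $\partial_t^\perp\omega\le(-\gamma c+\gamma P|V|)\omega$. On $\Sigma_t$ we have $\lambda+\eta z=u$, so that there $\omega$ is comparable to $e^{-\gamma|X-X_0|}$. Let
\[
q=(W^\alpha-M^\alpha)_+,\qquad I(t)=\int_{\Sigma_t}\omega q^2 ,
\]
and note that $I(0)=0$. Where $q>0$ we have $|V|\le K/M$ and $VH=V(g_\eta-V)\le L|V|$. Thus \eqref{transport}, \eqref{boxW} and the choice of $M$ give
\[
I'\le(-\gamma c+\kappa)I+2\int_{\Sigma_t}\omega q\,\Delta W^\alpha+2\alpha L\int_{\Sigma_t}\omega qW^\alpha .
\]
The second term equals $-2\int(\omega|\nabla q|^2+q\nabla\omega\cdot\nabla q)$, which is at most $\frac12\gamma^2P^2I$. In the third term, either $q\ge M^\alpha$ and $qW^\alpha\le2q^2$, or $W\le2^{1/\alpha}M$ and $qW^\alpha\le C/W$. Since $-\gamma c+\frac12\gamma^2P^2=-3\kappa$, we obtain
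\begin{equation}\label{odeI}
I'\le-\kappa I+C\int_{\Sigma_t}\frac{\omega}{W}.
\end{equation}

Fix now $t\in[1,t_1]$; smaller times are covered by \eqref{mp}. The area element of $\Sigma_s$ is $W\eta^{-1}dy$. Therefore \eqref{odeI} gives $I\le CJ(\lambda)$ on $[t-1,t]$, where
\[
J(\lambda):=\int_0^t\int_{\R^n}e^{-\kappa(t-s)}\,e^{-\frac\gamma2|y-x_0|}\,\frac1\eta\,e^{-\frac\gamma{2\eta}|u(y,s)-\lambda|}\,dy\,ds .
\]
Given $x$ with $|x-x_0|\le1$, we choose $\lambda=u(x,t)$. We apply Lemma \ref{lemmv} at the point $(x,0)\in\Sigma_t$, with $r=1$ and $\phi(\cdot,s)=e^{-\alpha L(s-t+1)}W^\alpha-M^\alpha$, noting that $\phi_+\le q$. This yields
\begin{equation}\label{WJ}
W(x,t)^{2\alpha}\le C\big(1+J(u(x,t))\big)\qquad\text{for }|x-x_0|\le1 .
\end{equation}
If $u_t\ge K^{-1}$, integrating first in $s$ shows that $J\le C$, and so $W\le C$.

In general, Fubini's theorem gives $\int_\R J\,d\lambda\le C$. Let $S$ be the interval with endpoints $u(x_0,t)$ and $u(x,t)$, so that $|S|\le3K$. By \eqref{WJ} and Jensen's inequality,
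\[
C|x-x_0|\ge\int_S(1+J)^{-\frac1{2\alpha}}d\lambda\ge|S|^{1+\frac1{2\alpha}}\Big(\int_S(1+J)\,d\lambda\Big)^{-\frac1{2\alpha}}.
\]
This proves \eqref{holder} with $\theta=2\alpha/(1+2\alpha)$.
\end{proof}

\begin{corollary}\label{corequi}
For every $u_0\in\PP$ the solution to \eqref{eq} is uniformly continuous on $\R^n\times[0,+\infty)$. If $u_0$ is smooth, it satisfies \eqref{holder} for all $t\ge0$. If $g>0$, then $u_p$ is Lipschitz on $\R^n\times[0,+\infty)$.
\end{corollary}

\begin{proof}
Let $u_0$ be smooth. By \eqref{B}, \eqref{mp} and comparison, there is $K$ such that, for every $t_1$, the regularized solutions satisfy the hypotheses of Proposition \ref{prograd} as soon as $\eta$ is small enough. Letting $\eta\to0$ we get \eqref{holder} and $|u_t|\le K$ for all times. If $u_0=p\cdot x$ and $g>0$, we also have $u_t\ge|p|\min g$, which gives the last assertion. A general solution is a uniform limit on $\R^n\times[0,+\infty)$ of solutions with smooth data.
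\end{proof}

We next construct a solution which is increasing in time, whatever the sign of $g$. Let $\AK$ be the set of uniform limits of smooth functions $\phi_j\in\PP$ such that, for some $\eta_j\to0$,
\begin{equation}\label{defA}
\sqrt{\eta_j^2+|D\phi_j|^2}\le K,\qquad K^{-1}\le F_{\eta_j}[\phi_j]\le K .
\end{equation}
This set is closed under uniform limits and under addition of constants. By \eqref{mp}, a solution starting in $\AK$ satisfies $K^{-1}\le u_t\le K$.

\begin{proposition}\label{promono}
There are $K\ge1$ and a solution $\bar u$ to \eqref{eq} such that $\bar u(\cdot,t)\in\AK$ and $|\bar u-p\cdot x-ct|\le K$ for all $t\ge0$. The constant $K$ depends only on $n,L,C_0$ and on positive upper and lower bounds for $c$ and $|p|$.
\end{proposition}

\begin{proof}
Fix a smooth nonincreasing function $\chi$, with bounded derivatives, such that $\chi(0)=L+1$ and $\chi=0$ on $[1,+\infty)$. Let $t_0=(C_0+2)/c$, and solve on $[0,t_0]$
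\[
u_t=F_\eta[u]+\chi(u-p\cdot x)\,W,\qquad u(\cdot,0)=p\cdot x .
\]
At a spatial maximum of $W$ we have
\[
W_t\le Du\cdot Dg_\eta+\chi'\,Du\cdot(Du-p)\le(L+|p|\,\|\chi'\|_\infty)W .
\]
So the solution exists, is smooth, and satisfies $W\le C$ uniformly in $\eta$. The function $u_t$ solves a linear parabolic equation with the bounded zero order coefficient $\chi'W$, and $|p|\le u_t\le C$ at time $0$. Hence $C^{-1}\le u_t\le C$ on $[0,t_0]$.

Since $\chi\ge0$, $u$ lies above the regularization of $u_p$. By \eqref{B}, for small $\eta$ the function $\phi^\eta=u(\cdot,t_0)$ satisfies $\phi^\eta-p\cdot x\ge1$, so the additional term vanishes at time $t_0$. We have obtained
\[
C^{-1}\le F_\eta[\phi^\eta]\le C,\qquad|D\phi^\eta|+|\phi^\eta-p\cdot x|\le C .
\]
Let $u^\eta$ solve $u_t=F_\eta[u]$ with datum $\phi^\eta$. By \eqref{mp}, $C^{-1}\le u^\eta_t\le C$. For every $t_1$ and all small $\eta$ we have $|u^\eta-p\cdot x-ct|\le C+C_0+1$ on $[0,t_1]$, and Proposition \ref{prograd} bounds $Du^\eta$ there, independently of $t_1$. Any limit of $u^\eta$ along a sequence $\eta_j\to0$ has the required properties.
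\end{proof}

\begin{lemma}\label{lemconn}
Let $\phi$ be a locally uniform limit of smooth functions for which the right-hand side of \eqref{reg}, with $\eta=\eta_j\to0$ and $G=G_j$, is at least $k>0$. Then $\phi$ has no local maximum points. If moreover $\phi-p\cdot x$ is bounded, all the sets $\{\phi>s\}$ are connected.
\end{lemma}

\begin{proof}
By the stability of viscosity inequalities, at a local maximum of $\phi-\eps\langle x-x_0\rangle$ we have $k\le(n+L)\eps$. So there is no such maximum for small $\eps$, and this gives the first assertion.

The set $\{\phi>s\}$ contains a half-space $\{p\cdot x>C\}$. On a component which does not contain this half-space, $\phi$ is bounded. If $x_0$ lies in such a component, the maximum of $\phi-\eps\langle x-x_0\rangle$ over its closure is attained at an interior point, which is impossible.
\end{proof}

\section{A strong maximum principle}\label{secsmp}

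We call \emph{monotone front} a solution $U$ to \eqref{eq}, defined for all $t\in\R$, such that
\[
U(\cdot,t)\in\AK,\qquad|U-p\cdot x-ct|\le K\qquad\text{for all }t\in\R .
\]
Fix a level $s$, and define its arrival time $T$ by $U(x,T(x))=s$. The function $T$ is $K^2$-Lipschitz and $|cT+p\cdot x-s|\le K$. By Lemma \ref{lemconn},
\begin{equation}\label{topo}
T\text{ has no local minima, and the sets }\{T<t\}\text{ are connected.}
\end{equation}
The set $\{T>t\}$ may be disconnected, since the front can leave holes behind. Let $\Omega_t=\Omega_t^s$ be its component containing the half-space $\{p\cdot x<s-ct-K\}$. We call
\[
\Gamma_t=\Gamma^s_t:=\partial\Omega^s_t\subseteq\{T=t\}
\]
the \emph{leading part} of the front. With $\tau=2K/c$, we have $\{T>t+\tau\}\subseteq\Omega_t$. Finally we let
\[
\hT(x):=\sup\{t:\ x\in\Omega_t\},\qquad\text{so that}\quad T-\tau\le\hT\le T .
\]

\begin{lemma}\label{lemhat}
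The function $\hT$ is Lipschitz and $\{\hT>t\}=\Omega_t$. If $D\hT(x)$ exists and is not zero, then $x\in\Gamma_{\hT(x)}$, and in particular $\hT(x)=T(x)$.
\end{lemma}

\begin{proof}
If $x\in\Omega_t$, then $T>t-K^2|x-y|$ on the segment $[x,y]$, so that $y\in\Omega_{t-K^2|x-y|}$. Hence $\hT$ is Lipschitz. Since $\Omega_t$ is path connected and paths are compact, $\Omega_t=\bigcup_{t'>t}\Omega_{t'}=\{\hT>t\}$. If $D\hT(x)\neq0$, then $x$ is a boundary point of $\{\hT>\hT(x)\}$.
\end{proof}

We show that a contact at any point, regular or not, forces contact on the whole leading part at earlier times.

\begin{theorem}\label{thsmp}
Let $U$ be a monotone front, and let $v$ be a solution to \eqref{eq} on $\R^n\times\R$ with values in $\PP$. Assume that either $v\le U$ everywhere or $v\ge U$ everywhere, and that $v(x_1,0)=U(x_1,0)=s$ for some $x_1$. Then
\[
v(\cdot,t)=s\quad\text{on }\Gamma_t^s,\qquad\text{for all }t<-\tau .
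\]
\end{theorem}

\begin{proof}
Subtracting $s$ from both functions does not change $T$, $\Omega_t$ or $\Gamma_t$, so we write the proof for $s=0$. Suppose that $v(x_0,t_0)\ne0$ for some $t_0<-\tau$ and $x_0\in\Gamma_{t_0}$. Since $T(x_1)=0$, we have $x_1\in\Omega_{t_0}$.

\smallskip\noindent\emph{Step 1. A perturbation of the medium which is not felt at $x_1$.}
Choose $\eps\in(0,\tau)$ and a ball $B'$ centered at $x_0$ such that
\[
|v|>\eps\ \text{ on }B'\times[t_0-\eps,t_0+\eps],\qquad|T-t_0|<\eps/2\ \text{ on }B' .
\]
Let $\zeta\in C_c^\infty(B';[0,1])$ be equal to $1$ on a smaller concentric ball $B$. Set $t_*=t_0-\eps$, and let $U^\sigma$ be the solution with forcing term $g+\sigma\zeta$ which coincides with $U$ at time $t_*$. We claim that
\begin{equation}\label{notfelt}
U^\sigma(x_1,0)=0
\end{equation}
for all small $\sigma\le0$ if $v\le U$, and for all small $\sigma\ge0$ if $v\ge U$.

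Let $\beta$ be the truncation at the levels $\pm\eps/(4K)$. For $|t-t_0|\le\eps$ the function $\beta(v)$ is constant on $B'$, so it also solves the perturbed equation. On $B'\times[t_0+\eps,0]$ we have $U\ge\eps/(2K)$. Thus, for small $\sigma$, $\beta(U^\sigma)$ is constant on this set, and it solves the unperturbed equation for $t\in[t_0+\eps,0]$. If $v\le U$, comparison on these two time intervals gives $\beta(v)\le\beta(U^\sigma)$ at time $0$, while $U^\sigma\le U$ for $\sigma\le0$. This proves \eqref{notfelt}. The other case is symmetric.

\smallskip\noindent\emph{Step 2. Reduction to a linear estimate.}
Take $\phi_j\to U(\cdot,t_*)$ and $\eta_j$ as in \eqref{defA}. Let $u_j^\sigma$ solve \eqref{reg} with $\eta=\eta_j$, $G=g_{\eta_j}+\sigma\zeta$ and datum $\phi_j$ at time $t_*$. For small $\sigma$, \eqref{mp} gives $(2K)^{-1}\le\partial_tu_j^\sigma\le2K$. Define $T_j^\sigma$ by
\[
u_j^\sigma\big(x,T_j^\sigma(x,z)\big)=\eta_jz .
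\]
On each compact subset of $O:=\{T>t_*\}\times\R$ these functions are defined, smooth and equi-Lipschitz for large $j$. Their level sets are the hypersurfaces \eqref{sigma} with $\lambda=0$, so we may regard functions along the flow as functions of $X$. We have $\nu=DT_j^\sigma/|DT_j^\sigma|$ and $V=1/|DT_j^\sigma|$. The function $f_j^\sigma=\partial_\sigma u_j^\sigma/W$ is nonnegative by comparison, and
\begin{equation}\label{dsigma}
\partial_\sigma T_j^\sigma=-f_j^\sigma\,|DT_j^\sigma| .
\end{equation}
Let $X_1=(x_1,0)$. We shall prove that there is $r>0$ such that
\begin{equation}\label{claim}
f_j^\sigma\ge r\quad\text{in }B_r(X_1),\qquad\text{for }|\sigma|\le r\text{ and all large }j .
\end{equation}

This leads to a contradiction. Indeed, take $\sigma'<\sigma''$ in $[-r,r]$ for which \eqref{notfelt} holds. By \eqref{dsigma} and \eqref{claim}, $T_j^\sigma(X(\sigma))$ is nonincreasing along every path in $B_r(X_1)$ with speed at most $r$. Hence $T_j^{\sigma'}(X)\ge T_j^{\sigma''}(X_1)$ for all $X$ in a fixed neighborhood of $X_1$. The right-hand side tends to $0$ by \eqref{notfelt}, and so $U^{\sigma'}(\cdot,0)\le0$ near $x_1$. Then $x_1$ is a local maximum point of $U^{\sigma'}(\cdot,0)$, against Lemma \ref{lemconn}.

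\smallskip\noindent\emph{Step 3. A logarithmic estimate.}
Assume that \eqref{claim} fails. Along a subsequence there are $\sigma_j\to0$ and $Y_j\to X_1$ with $f_j^{\sigma_j}(Y_j)\to0$. We write $T_j,\nu_j,V_j$ for the quantities corresponding to $\sigma_j$. Note that $T_j(x,z)\to T(x)$ locally uniformly in $O$. By \eqref{jacobi}, the function $f_j=e^{L(t-t_*)}f_j^{\sigma_j}$ satisfies $\Box f_j\ge\zeta$. Choose $0<\delta_j\to0$ with $f_j(Y_j)\le\delta_j^2$, and set
\[
M_j=\log\frac1{\delta_j},\qquad\ell_j=\frac1{M_j}\left(\log\frac{\delta_j}{f_j+\delta_j^2}\right)_+ .
\]
Then $0\le\ell_j\le1$, $\ell_j(Y_j)\to1$, and
\[
\Box\ell_j\le-M_j|\nabla\ell_j|^2-\frac{\zeta\ell_j}{M_j\delta_j}.
\]
This holds pointwise on $\{\ell_j>0\}$, and hence weakly everywhere. Let $\varphi\ge0$ be Lipschitz with compact support in $O$. We apply \eqref{transport} to $\ell_j\varphi$ and integrate in time. Using $d\mathcal H^n\,dt=|DT_j|\,dX$ and $H\le L-V_j$, we get
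\begin{multline}\label{weak}
\int\Big(M_j|\nabla\ell_j|^2+\frac{\zeta\ell_j}{M_j\delta_j}\Big)\varphi\,|DT_j|\,dX\\
\le\int\ell_j\big(\nu_j\cdot D\varphi+(L-V_j)\varphi\big)dX-\int\nabla\ell_j\cdot\nabla\varphi\,|DT_j|\,dX .
\end{multline}
If we replace $\varphi$ by $\varphi^2$, the last term can be absorbed by Young's inequality, and the left-hand side is bounded. Since $M_j\to+\infty$ and $M_j\delta_j\to0$, it follows that
\begin{equation}\label{small}
|\nabla\ell_j|\,|DT_j|\to0\quad\text{and}\quad\zeta\ell_j|DT_j|\to0\qquad\text{in }L^1_{\rm loc}(O).
\end{equation}
Passing to a subsequence, we assume that $\ell_j\rightharpoonup\ell$ and $\ell_jDT_j\rightharpoonup\xi$ weakly$^*$ in $L^\infty_{\rm loc}(O)$. By \eqref{small}, $\xi=0$ in $B\times\R$.

\smallskip\noindent\emph{Step 4. Propagation along the leading part.}
Let $b$ be a smooth function which vanishes on $(-\infty,t_*+\eps/4]$. The curl of $b(T_j)\ell_jDT_j$ is $b(T_j)\,D\ell_j\wedge DT_j$. It involves only the tangential gradient of $\ell_j$, so it tends to zero by \eqref{small}. Therefore $b(T)\xi$, extended by zero outside $O$, is curl free in $\R^{n+1}$. By dominated convergence, the same holds when $b$ is the characteristic function of an interval contained in $(a,+\infty)$, where $a=t_0-\eps/2$.

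Let $\Theta$ be a locally Lipschitz function on $\R^{n+1}$ with $D\Theta=\one_{\{T>a\}}\xi$. For each $t>a$ we can write $\Theta=\Theta_1+\Theta_2$, where
\[
D\Theta_1=\one_{\{a<T\le t\}}\,\xi,\qquad D\Theta_2=\one_{\{T>t\}}\,\xi .
\]
The function $\Theta_1$ is constant on the connected open set $\Omega_t\times\R$. By \eqref{topo}, $\Theta_2$ is constant on $\{T<t\}\times\R$, and $\Gamma_t\times\R$ lies in the closure of both sets. Hence $\Theta$ is constant on $\Gamma_t\times\R$.

The ball $B$ contains a point of $\Omega_{t_0}$, and it contains the point $x_0\notin\Omega_{t_0}$. By Lemma \ref{lemhat} there is $t_1>t_0$ such that $B$ meets $\Gamma_t$ for all $t\in(t_0,t_1)$. Since $\Theta$ is constant on $B\times\R$, it takes a single value on $\bigcup_{t_0<t<t_1}\Gamma_t\times\R$. Thus $\xi=D\Theta=0$ almost everywhere on this set.

Let
\[
\chi=\min\{(\hT-t_0)_+,\,t_1-t_0\},\qquad N=\{D\chi\ne0\}\times\R .
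\]
By Lemma \ref{lemhat}, almost everywhere on $N$ we have $\xi=0$, $T=\hT$ and $DT=D\hT\ne0$. Lemma \ref{lemnormal} shows that $\nu_j$ converges locally in measure on $N$, and that $V_j$ is bounded in $L^1_{\rm loc}(O)$. Consequently $\ell_j|DT_j|=\ell_jDT_j\cdot\nu_j$ tends to zero in $L^1$ on bounded subsets of $N$. Since $\ell_j\le(\ell_j|DT_j|)^{1/2}V_j^{1/2}$, we conclude that
\begin{equation}\label{zeroN}
\ell=0\quad\text{a.e. on }N .
\end{equation}

\smallskip\noindent\emph{Step 5. Propagation forward in time.}
We use \eqref{weak} with the test function $\varphi e^{-\mu T_j}$, where $2\sqrt\mu=L+2$. Since $V_j+\mu|DT_j|\ge L+2$, in the limit we obtain
\[
2\int\ell\,e^{-\mu T}\varphi\,dX\le\int\ell\,e^{-\mu T}|D\varphi|\,dX .
\]
The function $e^{-\mu T}$ is bounded on $O$, so by approximation we may take $\varphi=\chi(x)e^{-|X|}$. Then $|D\varphi|\le\varphi+e^{-|X|}|D\chi|$, and \eqref{zeroN} gives $\int\ell e^{-\mu T}\varphi\le0$. Hence $\ell=0$ almost everywhere in $\Omega_{t_0}\times\R$, which is a neighborhood of $X_1$. For a small fixed $r'>0$, Lemma \ref{lemmv} now yields
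\[
\ell_j(Y_j)^2\le C\int_{B_{2r'}(X_1)}\ell_j\,|DT_j|\,dX\to0 .
\]
This contradicts $\ell_j(Y_j)\to1$, and proves \eqref{claim}.
\end{proof}

\section{Existence of Lipschitz pulsating waves}\label{secex}

Let $\bar u$ be the solution given by Proposition \ref{promono}. We fix $t_j\to+\infty$ and $a_j\in\Lambda$, with $a_j-ct_j$ bounded, such that
\[
\bar u(x,t+t_j)-a_j\to U(x,t)\qquad\text{locally uniformly in }\R^n\times\R .
\]
We can take $a_j=ct_j$, so that $U$ is a monotone front with the same constant $K$. If $u$ is any solution with values in $\PP$, defined for large times, Corollary \ref{corequi} shows that along a subsequence
\begin{equation}\label{limv}
u(x,t+t_j)-a_j\to v(x,t),
\end{equation}
where $v$ solves \eqref{eq} on $\R^n\times\R$. By periodicity the convergence is uniform in $x$.

\begin{lemma}\label{lemalt}
Let $v$ be as in \eqref{limv}. Then either $v=\Psi(U)$ for some $\Psi\in\RR$, or there are $s_1<s_2$, $\lambda_1>\lambda_2$ and $\bar t\in\R$ such that
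\begin{equation}\label{reversed}
v(\cdot,t)=\lambda_i\quad\text{on }\Gamma_t^{s_i},\qquad\text{for }i=1,2\text{ and all }t<\bar t .
\end{equation}
\end{lemma}

\begin{proof}
Assume that \eqref{reversed} does not occur. It suffices to show that for each $t$ we have $v(\cdot,t)=\Psi(U(\cdot,t))$ with $\Psi\in\RR$, since by uniqueness $\Psi$ is then independent of $t$. The argument is the same at all times, so we take $t=0$ and omit it from the notation.

Let $\Phi\in\RR$ be strictly increasing. The maximum of $u-\Phi(\bar u)$ is bounded and monotone in time. Hence the maximum $m$ of $v-\Phi(U)$ does not depend on time. Applying Theorem \ref{thsmp} to $\Phi^{-1}(v-m)$, and arguing in the same way for the minimum, we find that
\begin{equation}\label{contact}
v(\cdot,t)=v(x)\quad\text{on }\Gamma_t^{U(x)}\text{ for }t<-\tau,
\end{equation}
whenever $x$ is a maximum or a minimum point of $v-\Phi(U)$ at time $0$.

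Suppose first that $\Lambda$ is dense, and take $\Phi(s)=s$. By periodicity, the values of $U$ at the maximum points of $v-U$ are dense in $\R$, and so are its values at the minimum points. If $v-U$ is not constant, we can choose a maximum point $x_1$ and a minimum point $x_2$ with $0<U(x_2)-U(x_1)<\osc(v-U)$. Then $v(x_1)>v(x_2)$, and \eqref{contact} gives \eqref{reversed}. So $v-U$ is constant.

Suppose now that $\Lambda=\varrho\Z$. We claim that
\begin{equation}\label{order}
U(y_1)<U(y_2)\quad\Longrightarrow\quad v(y_1)\le v(y_2).
\end{equation}
Otherwise there are $s_0,\lambda_0$ with $U(y_1)<s_0<U(y_2)$ and $v(y_1)>\lambda_0>v(y_2)$. Since $U(y_1)<s_0$, we can choose a strictly increasing $\Phi\in\RR$ with $\Phi(s_0-\varrho)=0$ and $\Phi(U(y_1))<v(y_1)-\lambda_0$. There is a maximum point $x_1$ of $v-\Phi(U)$ with $s_0-\varrho\le U(x_1)<s_0$, and
\[
v(x_1)\ge v(x_1)-\Phi(U(x_1))\ge v(y_1)-\Phi(U(y_1))>\lambda_0 .
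\]
Symmetrically, choosing $\Phi(s_0+\varrho)=0$ and $\Phi(U(y_2))>v(y_2)-\lambda_0$, we find a minimum point $x_2$ with $U(x_2)>s_0$ and $v(x_2)<\lambda_0$. Then \eqref{contact} gives \eqref{reversed}, and the claim is proved.

If $U(y_1)=U(y_2)$ and $v(y_1)<v(y_2)$, then by \eqref{order} $U$ is constant on the nonempty open set $\{v(y_1)<v<v(y_2)\}$, against Lemma \ref{lemconn}. Hence $v=\Psi(U)$ with $\Psi$ nondecreasing. Since $U$ and $v$ belong to $\PP$ and are onto, $\Psi\in\RR$.
\end{proof}

\begin{theorem}\label{thex}
Under assumption \eqref{B}, the cell problem \eqref{cell} has a solution $\psi$ with Lipschitz constant at most $cK^2$. Moreover $U=\Phi(\psi+ct)$ for a bi-Lipschitz function $\Phi\in\RR$.
\end{theorem}

\begin{proof}
For $h\in\R$, the function $v(x,t)=U(x,t+h)$ is a limit of the form \eqref{limv}. Suppose that \eqref{reversed} holds, and fix $t<\bar t$. The set $\{v(\cdot,t)>\lambda_2\}$ contains $\Gamma_t^{s_1}$, which is a nonempty subset of $\Omega_t^{s_2}$. It also contains points outside $\Omega_t^{s_2}$, and it does not meet $\partial\Omega_t^{s_2}$. This is impossible, since it is connected by Lemma \ref{lemconn}. Hence $U(x,t+h)=\Psi_h(U(x,t))$ for some $\Psi_h\in\RR$.

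Let $T$ be the arrival time of the level $0$, and set $\psi=-cT$ and $\Phi(ch)=\Psi_h(0)$. Then $U(x,T(x)+h)=\Phi(ch)$, that is, $U=\Phi(\psi+ct)$. Since $K^{-1}\le U_t\le K$, the function $\Phi$ is increasing and bi-Lipschitz, and $\psi+ct=\Phi^{-1}(U)$ is a solution.

For $k\in\Z^n$, the identity $U(x+k,t)=U(x,t)+p\cdot k$ at $t=T(x)$ gives $\psi(x+k)-\psi(x)=\Phi^{-1}(p\cdot k)$. This does not depend on $x$ and $\psi-p\cdot x$ is bounded, so it equals $p\cdot k$. Thus $\psi\in\PP$ and $\Phi\in\RR$.
\end{proof}

For a general solution, \eqref{reversed} would describe a layer whose rear boundary retreats at the speed of the wave. To rule this out we look at the region swept by the leading part of the wave. With $T=-\psi/c$, we let
\[
E:=\{x\in\R^n:\ \hT(x)=T(x)\}.
\]
This set is closed and periodic, and it has positive measure by Lemma \ref{lemhat}. It turns out to satisfy the inequality which is the standing assumption of \cite{CN}.

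\begin{proposition}\label{probarrier}
We have
\begin{equation}\label{gper}
\int_{E\cap Q}g\,dx>\Per(E,\T^n).
\end{equation}
Moreover, there is a nonempty compact set $A\subseteq E$ such that $\one_A$ is a stationary viscosity subsolution to \eqref{eq}.
\end{proposition}

\begin{proof}
Take $\phi_j\to U(\cdot,0)=\Phi(-cT)$ as in \eqref{defA}, and let $\nu_j=-D\phi_j/\sqrt{\eta_j^2+|D\phi_j|^2}$. Then $\dv\nu_j\le g_{\eta_j}-K^{-2}$. By Lemma \ref{lemnormal} applied to $-\phi_j$, we have $\nu_j\to DT/|DT|$ locally in measure on $\{DT\neq0\}$.

Consider the periodic function $m=(1-(T-\hT)/\delta)_+$. By Lemma \ref{lemhat}, almost everywhere $Dm$ equals either $0$ or $-DT/\delta$. Therefore
\[
\int_Q|Dm|=-\lim_j\int_Q\nu_j\cdot Dm=\lim_j\int_Qm\dv\nu_j\le\int_Qm\,(g-K^{-2}).
\]
As $\delta\to0$ we have $m\to\one_E$, and \eqref{gper} follows by lower semicontinuity.

By \eqref{gper}, the functional $\Per(S)-\int_Sg$ is negative at $S=E\cap[0,R]^n$ for large integers $R$, since the faces of the cube contribute at most $2nR^{n-1}$. Let $S$ minimize it among the subsets of $E\cap[0,R]^n$. Then $|S|>0$, and we let $A$ be the support of the measure $\one_S\,dx$.

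We check the subsolution property by the usual calibration argument, see \cite{CC}. Test functions with vanishing gradient need to be considered only when their Hessian vanishes too \cite{BG,Gi}, and this case is trivial. So let $\varphi$ be smooth, with $D\varphi(x_0)\ne0$, and let $\varphi|_A$ have a strict local minimum $0$ at $x_0\in A$. Setting $\nu=-D\varphi/|D\varphi|$, we have to show that $\dv\nu\le g$ at $x_0$. If not, then $\dv\nu>g$ in a small ball $B$ around $x_0$. For almost every small $\delta>0$, the set $S'=S\cap B\cap\{\varphi<\delta\}$ has positive measure and is essentially compactly contained in $B$. Its outer normal on $\{\varphi=\delta\}$ is $-\nu$, so the divergence theorem gives
\[
\Per(S)-\Per(S\setminus S')\ge\int_{S'}\dv\nu>\int_{S'}g .
\]
This contradicts the minimality of $S$.
\end{proof}

\section{Uniqueness and long-time behavior}\label{secconv}

We can now prove the main result of the paper.

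\begin{theorem}\label{thconv}
Assume \eqref{B}, and let $\psi$ be as in Theorem \ref{thex}. For every $u_0\in\PP$ there is $\Psi\in\RR$ such that the solution to \eqref{eq} satisfies
\[
\lim_{t\to+\infty}\ \sup_{x\in\R^n}\big|u(x,t)-\Psi(\psi(x)+ct)\big|=0 .
\]
In particular, if $p$ is not parallel to an integer vector, then $u(\cdot,t)-ct$ converges uniformly to $\psi+a$ for some $a\in\R$.
\end{theorem}

\begin{proof}
Let $v$ be as in \eqref{limv}, and suppose that \eqref{reversed} holds. Define $h_1<h_2$ by $\Phi(ch_i)=s_i$, so that $\Gamma_t^{s_i}=\Gamma^0_{t-h_i}$.

Every $x\in E$ is a limit of points of $\bigcup_t\Gamma_t^0$. Indeed, by \eqref{topo} there are points $y$ arbitrarily close to $x$ with $T(y)<T(x)=\hT(x)$, and the segment $[x,y]$ meets $\Gamma^0_{T(y)}$. By continuity, \eqref{reversed} then gives
\begin{equation}\label{onE}
v(x,T(x)+h_i)=\lambda_i,\qquad i=1,2,
\end{equation}
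for all $x\in E$ with $T(x)<\bar t-h_2$. After an integer translation, \eqref{onE} holds on the set $A$ of Proposition \ref{probarrier}.

Let $\beta:\R\to[0,1]$ be continuous and nondecreasing, with $\beta(\lambda_2)=0$ and $\beta=1$ near $\lambda_1$. By \eqref{onE}, $A$ has a bounded open neighborhood $A'$ such that $\beta(v)=1$ near the set $\{(x,T(x)+h_1):x\in\overline{A'}\}$. Hence
\[
\tilde v(x,t):=\begin{cases}1&\text{if }t\le T(x)+h_1,\\ \beta(v(x,t))&\text{if }t>T(x)+h_1\end{cases}
\]
is a continuous solution in $A'\times\R$. We have $\one_A\le\tilde v$ on $\partial A'\times\R$ and at all sufficiently negative times. By comparison, $\tilde v=1$ on $A\times\R$. However, \eqref{onE} gives $\tilde v(x,T(x)+h_2)=0$ for $x\in A$, which is a contradiction.

By Lemma \ref{lemalt} and Theorem \ref{thex}, we conclude that $v=\widetilde\Psi(\psi+ct)$ for some $\widetilde\Psi\in\RR$. Since $ct_j=a_j\in\Lambda$, \eqref{limv} says that
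\[
\sup_x\big|u(x,t)-\widetilde\Psi(\psi(x)+ct)\big|
\]
tends to zero along a subsequence of the times $t_j$. By comparison this quantity is nonincreasing in $t$, so it tends to zero as $t\to+\infty$.
\end{proof}

\begin{corollary}\label{coruniq}
Under assumption \eqref{B}, every continuous solution to \eqref{cell} differs from $\psi$ by a constant. In particular it is Lipschitz.
\end{corollary}

\begin{proof}
Let $\tilde\psi$ be such a solution. We apply Theorem \ref{thconv} to $\tilde\psi+ct$, at the times given by $ct=r+a$, with $r\in\R$ fixed and $a\in\Lambda$, $a\to+\infty$. This gives $\tilde\psi+r=\Psi(\psi+r)$ for all $r$. The choice $r=-\psi(x)$ yields $\tilde\psi(x)-\psi(x)=\Psi(0)$.
\end{proof}

\begin{remark}\rm
Theorem \ref{thconv} implies the convergence of the individual fronts. Suppose that $\Psi^{-1}(\lambda)$ is a single point $s$. Then, for every $\eps>0$ and all large $t$,
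\[
\{\psi+ct>s+\eps\}\subseteq\{u(\cdot,t)>\lambda\}\subseteq\{u(\cdot,t)\ge\lambda\}\subseteq\{\psi+ct>s-\eps\}.
\]
This applies to all but countably many $\lambda$, and to every $\lambda$ if $\Lambda$ is dense. The function $\Psi$ cannot be removed from the statement, since $\Psi(\psi+ct)$ is a solution for every $\Psi\in\RR$. The assumption $c\ne0$ is needed in Corollary \ref{coruniq}: for $g=0$ and $p=e_1$, all the functions $\Psi(x_1)$ with $\Psi\in\RR$ solve $F[\psi]=0$.
\end{remark}

\subsection{Media with fronts of bounded width}

We first show that assumption \eqref{B} is stable.

\begin{theorem}\label{thopen}
Assume \eqref{B}. There is $\eps>0$ such that \eqref{B} holds, with a uniform constant and some speed $c'>0$, for every slope $p'$ and every $\Z^n$-periodic forcing term $g'$ with
\[
|p'-p|+\|g'-g\|_\infty<\eps,\qquad\|g'\|_\infty+\|Dg'\|_\infty<L .
\]
If the waves are normalized to vanish at the origin, then $c'\to c$ and $\psi'-p'\cdot x\to\psi-p\cdot x$ uniformly, as $(g',p')\to(g,p)$.
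\end{theorem}

\begin{proof}
Let $S_t$ and $S'_t$ be the semigroups which act on the periodic parts of solutions, for the data $(g,p)$ and $(g',p')$ respectively, and let $w(t)=S'_t0$. By comparison, $\max w(t)$ is subadditive and $\min w(t)$ is superadditive. Hence there is $c'$ such that
\[
\min w(t)\le c't\le\max w(t)\qquad\text{for all }t\ge0 .
\]
For $\Psi\in\RR$, the oscillation of $\Psi(s)-s$ is at most $|p|$. So we can fix $C_1\ge2C_0$ such that $\osc(\Psi(\psi+ct)-p\cdot x)\le C_1$ for all $\Psi\in\RR$ and all $t$.

By Proposition \ref{prograd}, there is a compact set $\mathcal K\subset C(\T^n)$, containing $0$, with the following property. If $|p'-p|\le1$, $|c'-c|\le c/2$ and $\osc w\le C_1+2$ on an interval $[0,t_1]$, then $w(t)-c't\in\mathcal K$ for all $t\le t_1$.

We apply Theorem \ref{thconv} to a finite net of $\mathcal K$. Since $S_t$ is nonexpansive, we find $t^*\ge2(C_0+1)/c$ such that $\osc S_{t^*}\phi\le C_1+1$ for all $\phi\in\mathcal K$. By stability and compactness, for small $\eps$ we have
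\[
\|S'_t\phi-S_t\phi\|_\infty\le\tfrac12\qquad\text{for }\phi\in\mathcal K,\ t\le t^* .
\]
Taking $\phi=0$, we get $|c'-c|\le c/2$, and $\osc w\le C_1+2$ on $[0,t^*]$. If the latter bound holds on $[0,t_1]$ with $t_1\ge t^*$, the choice $\phi=w(t)-c't$ extends it to $[0,t_1+t^*]$. By induction, $|w(t)-c't|\le C_1+2$ for all $t\ge0$.

This bound and stability at a fixed large time give $c'\to c$. By Theorem \ref{thex} and Proposition \ref{promono} the functions $\psi'$ are equi-Lipschitz, and Corollary \ref{coruniq} identifies their limit.
\end{proof}

\begin{corollary}\label{corex}
Let $g$ be Lipschitz and $\Z^n$-periodic, and let $p\ne0$. Problem \eqref{cell} has a Lipschitz solution, unique up to an additive constant, and the conclusion of Theorem \ref{thconv} holds, in each of the following cases:
\begin{itemize}
\item[-] $g$ satisfies \eqref{LS} and $p$ is arbitrary;
\item[-] $n=2$, $g>0$ and $p$ is arbitrary;
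\item[-] $(g,p)$ is close, in the sense of Theorem \ref{thopen}, to a pair $(g_0,-e_n)$, where $g_0$ does not depend on $x_n$ and admits a periodic traveling graph $x_n=\psi_0(x_1,\dots,x_{n-1})+c_0t$ with $c_0>0$.
\end{itemize}
\end{corollary}

\begin{proof}
In the first two cases, \cite{LS} and \cite{CM} provide solutions to \eqref{cell} with $\psi-p\cdot x$ bounded, and $c\neq0$ because $g$ does not vanish. Then \eqref{B} follows by comparison. In the third case $\psi_0-x_n$ solves \eqref{cell} for $(g_0,-e_n)$, and we apply Theorem \ref{thopen}.
\end{proof}

Explicit conditions for the existence of such traveling graphs, which allow $g_0$ to change sign, are given in \cite{CN,CLS}.

\begin{remark}\rm
Our results give no rate of convergence, and they do not cover perturbations of a flat front which are not periodic. When flat fronts have unbounded width, \eqref{cell} has no solution. The long-time behavior in that case, described for fibered media in \cite{CN}, is not addressed here.
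\end{remark}

\end{document}
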